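\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Fibrations and positive curvature]{On fibrations and K\"ahler metrics of positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32L05, 32Q10, 32Q15, 53C55}
\keywords{K\"ahler metrics, positive holomorphic sectional curvature, fiber bundles, rational surfaces, toric manifolds}

\begin{abstract}
Alvarez, Heier and Zheng proved that positive holomorphic sectional curvature passes from a compact K\"ahler manifold to its projectivized vector bundles, and they conjectured the same for all fiber bundles with positively curved fiber. We prove this when the fiber is an iterated point blow-up of a projective toric manifold, hence for all fibers of dimension at most two. For K\"ahler submersions that need not be locally trivial, we show that the statement is true in total dimension at most three and false in every higher dimension.
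\end{abstract}

\maketitle

\section{Introduction}

Call a K\"ahler metric \emph{$H$-positive} if its holomorphic sectional curvature $H$ is positive, and let $\HH$ be the class of compact connected complex manifolds that carry such a metric. By a \emph{fibration} we mean a surjective holomorphic submersion with connected fibers between compact connected complex manifolds. A basic question about $\HH$ is whether it is closed under fibrations.

Members of $\HH$ are simply connected by Tsukamoto \cite{Ts}. They are projective and rationally connected by Heier--Wong \cite{HW} and Yang \cite{Ya}. In dimension two they are rational, as Hitchin \cite{Hi} had shown earlier.

As for examples, Hitchin found $H$-positive metrics on the Hirzebruch surfaces. Alvarez, Heier and Zheng \cite{AHZ} proved that $\PP(E)\in\HH$ for every holomorphic vector bundle $E$ over any $M\in\HH$. They conjectured that a holomorphic fiber bundle belongs to $\HH$ whenever its base and fiber do. Chaturvedi and Heier \cite{CH} obtained a Hermitian version for all fibrations, assuming a smooth family of positively curved metrics on the fibers. Magn\'usson \cite{Ma} noted that one gets a K\"ahler metric if the fiber metrics are restrictions of one closed form, and he treated Grassmannian and flag bundles. Recently Zhang \cite{Zh} proved that projective toric manifolds and their iterated point blow-ups, including all rational surfaces, lie in $\HH$.

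The purpose of this paper is to extend the theorem of \cite{AHZ} and to find where such extensions must stop. First, projective space may be replaced by any of Zhang's manifolds.

\begin{theorem}\label{bundle}
Let $F$ be obtained from a projective toric manifold by a finite, possibly empty, sequence of blow-ups of points. If $M\in\HH$, then every holomorphic fiber bundle over $M$ with fiber $F$ belongs to $\HH$.
\end{theorem}

Every curve or surface in $\HH$ is such an $F$, which gives the following.

\begin{corollary}
The conjecture of Alvarez, Heier and Zheng holds for compact fibers of dimension at most two, over a compact base of any dimension.
\end{corollary}

Next we drop local triviality. No relation between the metrics on different fibers, or between their classes, is assumed. Our two main results give the exact range of dimensions in which positivity still passes to the total space.

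\begin{theorem}\label{three}
Let $X\to M$ be a fibration with $X$ K\"ahler and $\dim X\le 3$. If $M$ and all fibers belong to $\HH$, then so does $X$.
\end{theorem}

\begin{theorem}\label{counter}
Let $M$ be any projective manifold of positive dimension, and let $d\ge3$. There is a fibration $X\to M$, with $X$ projective and with fibers of dimension $d$, such that every fiber belongs to $\HH$ but $X$ has no K\"ahler metric with $H\ge0$.
\end{theorem}

In particular, over $\PP^1$ the statement holds for $d$-dimensional fibers if and only if $d\le 2$.

The proof of Theorem \ref{three} rests on the connectedness of the space of circle-invariant $H$-positive metrics on a polarized surface. Theorem \ref{counter} needs an obstruction to $H\ge 0$. Sha and Wang \cite{SW} have found uniruled manifolds without K\"ahler metrics of nonnegative scalar curvature. We use instead a bound on the volume of the multiple components in the fibers of a map to $\PP^1$. All three proofs use Zhang's idea of degenerating to a toric manifold.

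We do not settle the conjecture of \cite{AHZ} for locally trivial bundles with an arbitrary fiber of dimension at least three. Theorem \ref{counter} shows that a proof would have to use local triviality. We also leave open the case of general fibrations by surfaces over bases of dimension at least two.

\section{Proof of Theorem \ref{bundle}}

We write $R(v)=R_{v\overline vv\overline v}$, and $\PP(E)$ denotes the bundle of lines in $E$. The following known results are used throughout.

\begin{fact}\label{facts}
(a) In a smooth proper family, a K\"ahler metric on one fiber extends to a smooth family of K\"ahler metrics on the nearby fibers \cite{KS}. Thus $\HH$ is stable under small deformations. By averaging, so is the existence of an $H$-positive metric invariant under a compact group that acts fiberwise.

(b) A K\"ahler quotient of an $H$-positive metric by a locally free circle action is $H$-positive. This is a local statement \cite{Ko}.

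(c) The Delzant metric of a projective toric manifold, which is a K\"ahler quotient of flat $\CC^N$, is $H$-positive \cite{Zh}.
\end{fact}

The next lemma is the criterion of \cite{Ma}. We include a short proof along the lines of \cite{AHZ}.

\begin{lemma}\label{closed}
Let $\pi:X\to M$ be a fibration with $M\in\HH$. If a closed real $(1,1)$-form $\eta$ on $X$ restricts to an $H$-positive metric on each fiber, then $X\in\HH$.
\end{lemma}

\begin{proof}
Let $\omega_M$ be $H$-positive. The form $\eta+\lambda\pi^*\omega_M$ is K\"ahler for large $\lambda$. At a given point take coordinates $(z,t)$ with $\pi(z,t)=z$ and $z$ normal for $\omega_M$. Then
\[
R(v)=\lambda R^M(\pi_*v)-\eta_{v\overline v,v\overline v}+|\theta|^2,\qquad \theta(\overline w)=\eta_{v\overline w,v}.
\]
Restricting $\theta$ to the fiber does not increase its norm. Hence $R(v)\ge\lambda R^M(\pi_*v)+Q(v)$, where $Q$ is independent of $\lambda$ and equals the curvature of the fiber when $\pi_*v=0$. The coordinates can locally be chosen to depend continuously on the point. By compactness, $R(v)>0$ for all $v\ne0$ once $\lambda$ is large.
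\end{proof}

We also need an equivariant form of Zhang's theorem.

\begin{lemma}\label{invariant}
Let $F$ be as in Theorem \ref{bundle}, and let $K\subset\Aut(F)$ be compact and connected. Then $F$ has a $K$-invariant $H$-positive metric.
\end{lemma}

\begin{proof}
Let $F\to Z$ be a sequence of $k$ point blow-ups with $Z$ toric. We use induction on $k$. By Blanchard's lemma \cite{Bl}, $K$ acts on every stage and fixes the centers.

Write $Z=U/T'$ in Cox's way, where $U\subset\CC^N=\bigoplus V_\chi$ is open and the $V_\chi$ are the weight spaces of the torus $T'$. By \cite[Section 4]{Co}, the group $\prod\mathrm U(V_\chi)$ maps onto a maximal compact subgroup of $\Aut^0(Z)$. After conjugation this subgroup contains $K$. It preserves the Delzant metric, which settles the case $k=0$.

Let $k\geq 1$, and let $\widetilde K\subset\prod\mathrm U(V_\chi)$ be the preimage of $K$. Split each $V_\chi$ orthogonally into irreducible $\widetilde K$-modules, and take unitary coordinates adapted to the splitting. The torus $S$ that acts by a scalar on each summand commutes with $\widetilde K$.

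Lift the first center $x\in Z$ to $v\in U$. Since $\widetilde Kv\subset T'v$, each nonzero $V_\chi$-component of $v$ is an eigenvector of $\widetilde K$. So $v$ has nonzero components only in summands of dimension one, and $Sx$ is the whole toric orbit of $x$. Therefore some one-parameter subgroup $\gamma$ of $S$ has a torus-fixed limit $x_0=\lim_{\epsilon\to0}\gamma(\epsilon)x$.

Apply $\gamma(\epsilon)$ to the entire sequence of centers. Starting from $Z\times\CC$, extend each of the resulting sections over $\epsilon=0$ by properness and blow it up. This yields a smooth family with a fiberwise $K$-action. Its fibers over $\epsilon\ne0$ are equivariantly isomorphic to $F$. Its central fiber comes from the toric manifold $\mathrm{Bl}_{x_0}Z$ by $k-1$ point blow-ups. Induction and Fact \ref{facts}(a) finish the proof.
\end{proof}

Now let $X\to M$ be a bundle with fiber $F$. As $M$ is simply connected, $X=P\times_GF$ for a holomorphic principal bundle $P$ under the linear algebraic group $G=\Aut^0(F)$. Take a maximal compact subgroup $K\subset G$ and a metric $\omega_F$ from Lemma \ref{invariant}.

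Since $H^{2,0}(F)=0$, we can add a small harmonic form and rescale so that $\omega_F$ is the curvature of a Hermitian metric $h$ on a $G$-linearized line bundle $L$. The metric $h$ is unique up to a constant factor, hence $K$-invariant. As $G/K$ is contractible, $P$ has a smooth reduction to $K$. Through this reduction $h$ defines a Hermitian metric on the holomorphic line bundle $P\times_GL$ over $X$. Its curvature restricts to a copy of $\omega_F$ on every fiber, and Lemma \ref{closed} proves Theorem \ref{bundle}. \qed

\section{Proof of Theorem \ref{three}}

A \emph{potential} on a line bundle $L$ is a function $\phi=\log\|\cdot\|^2$ on the complement of the zero section of $L^*$, where $\|\cdot\|$ is a Hermitian metric. We call $\phi$ K\"ahler, or $H$-positive, if the form induced by $\ddb\phi$ on the base is so. Paths are continuous in the $C^\infty$ topology.

\begin{lemma}\label{connected}
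Let $L$ be an ample line bundle on a smooth projective surface $Y$. Let $K$ be a compact abelian Lie group with identity component $S^1$, acting holomorphically on $(Y,L)$ and effectively on $Y$. Then any two $K$-invariant $H$-positive potentials $\phi^0,\phi^1$ on $L$ are joined by a path of such potentials.
\end{lemma}

\begin{proof}
All choices below are made $K$-invariantly. We describe invariant metrics by their K\"ahler quotients, as in \cite{Le}.

Extend the circle action to $\CC^*$ and let $Y^0$ be its fixed locus. An invariant K\"ahler potential $\phi$ has moment map $\mu(x)=\frac{d}{ds}\big|_{s=0}\phi(e^{s/2}\cdot\xi)$, where $0\neq\xi\in L_x^*$. The critical values $\mu(Y^0)$ are weights of the action on $L^*$, so they do not depend on $\phi$. Neither does the open interval $I(x)=\mu(\CC^*x)$ for $x\notin Y^0$.

Let $\Sigma_y\cong(\mu^{-1}(y)\setminus Y^0)/S^1$ be the orbifold curve formed by the orbits with $y\in I(x)$. Put $\Sigma=\bigcup_y\Sigma_y\times\{y\}\cong(Y\setminus Y^0)/S^1$, and set
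\[
\psi_\phi(\xi,y)=\min_{s\in\mathbb R}\big(\phi(e^{s/2}\cdot\xi)-sy\big),\qquad y\in I(x).
\]
Then $\ddb\psi_\phi(\cdot,y)$ is the quotient metric on $\Sigma_y$, and $\phi=\max_y\psi_\phi$.

A \emph{profile} is a function $\psi=\psi_\phi+g$ with the following properties:
\begin{itemize}
\item $\phi$ is an invariant K\"ahler potential that is $H$-positive near $Y^0$;
\item $g$ is a smooth function with compact support on $\Sigma$;
\item each $\sigma_y=\ddb\psi(\cdot,y)$ is a metric of positive curvature on $\Sigma_y$.
\end{itemize}
By Fact \ref{facts}(b), $\psi_{\phi^0}$ and $\psi_{\phi^1}$ are profiles. We first turn profiles into $H$-positive potentials and then connect these two profiles.

\smallskip
\emph{Step 1: stretching a profile.} Choose an interval $(c_-,c_+)\supset\mu(Y)$ and put
\[
f(y)=(y-c_-)\log(y-c_-)+(c_+-y)\log(c_+-y),\qquad \phi_N=\max_y(\psi-Nf).
\]
The function $1/f''$ is positive and strictly concave. We claim that $\phi_N$ is an $H$-positive potential for large $N$, uniformly for $(\phi,g)$ in a compact family with the supports of $g$ in a fixed compact set.

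Suppose first that $g=0$. Then
\[
\phi_N(e^{Nf'(\mu)/2}\cdot\xi)=\phi(\xi)+N\big(\mu f'(\mu)-f(\mu)\big),
\]
so $\phi_N$ is smooth over all of $Y$ and continuous in $N\ge0$. For $N>0$ it is the potential of the K\"ahler quotient of $Y\times\CC^*$ by the antidiagonal circle, where the potential on $\CC^*$ is the Legendre transform of $Nf$. This factor has curvature $-(1/Nf'')''>0$. By Fact \ref{facts}(b), $\phi_N$ is $H$-positive at $e^{Nf'(\mu(x))/2}\cdot x$ whenever $\phi$ is $H$-positive at $x$.

For general $g$, the function $\psi_N=\psi-Nf$ is strictly concave in $y$ when $N$ is large, and its maximum is attained at a unique nondegenerate point. The preceding paragraph applies on an invariant neighborhood of $Y^0$ where $g=0$ and $\phi$ is $H$-positive. It remains to treat a compact subset of $\Sigma$ that is independent of $N$.

There we use coordinates $(z,w)$ in which $\CC^*$ acts by translating $w$, and a frame of $L^*$ that is constant along the orbits. Write $\psi=\psi(z,y)$ for the value at $w=0$. The moment map $y$ of $\phi_N$ is determined by $w+\overline w=-\partial_y\psi_N$. With $\sigma=\psi_{z\overline z}$ and $W=Nf''-\psi_{yy}$, the metric is
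\[
\sigma|dz|^2+W|\partial y|^2,\qquad \partial y=(dw+\psi_{yz}\,dz)/W.
\]
Let $\theta=a\,dz+b\,dw$ with constants satisfying $|a|^2+|b|^2=1$, and let $v$ be the $(1,0)$-vector dual to $\theta$. Then
\[
|\theta|^2=\frac{|a-b\psi_{yz}|^2}{\sigma}+W|b|^2,\qquad dz(v)=\frac{\overline{a-b\psi_{yz}}}{\sigma},\qquad \partial y(v)=\overline b .
\]
Bochner's formula reads $R(v)=\partial\overline\partial|\theta|^2(v,\overline v)-|\nabla_v\theta|^2$. Since $\partial_y\psi_N$ is pluriharmonic,
\[
\partial\overline\partial y(v,\overline v)=(q_0-Nf'''|b|^2)/W
\]
with $q_0$ independent of $N$. Moreover,
\[
|\nabla_v\theta|^2=\sigma|q_1|^2+|q_2+\overline{\psi_{yz}}\,q_1|^2/W,\qquad q_1=v\langle\theta,dz\rangle,\quad q_2=v\langle\theta,dw\rangle,
\]
and $q_1$ and $q_2-Nf'''|b|^2$ are independent of $N$. Substituting, we find
\[
R(v)=N\Big(f''''-\frac{2(f''')^2}{f''}\Big)|b|^4+S_N ,
\]
where $S_N$ converges uniformly as $N\to\infty$. For $b=0$ its limit is $-\sigma^{-3}(\log\sigma)_{z\overline z}>0$. The bracket equals $-(f'')^2(1/f'')''>0$. The claim follows by compactness.

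If $g=0$ and $\phi$ is $H$-positive, then so is $\phi_N$ for every $N\ge0$. It therefore suffices to join $\psi_{\phi^0}$ to $\psi_{\phi^1}$ by a path of profiles. We shall repeatedly use that a weighted geometric mean of positively curved conformal metrics on a curve is positively curved.

\smallskip
\emph{Step 2: the fixed locus.} Fixed curves are totally geodesic, so $\phi^0$ and $\phi^1$ induce positively curved metrics on them. Join these by geometric means, rescaled to constant area. Extend their potentials to a path of potentials on $Y$ from $\phi^0$ to $\phi^1$, not necessarily K\"ahler, with parameter $t\in[0,1]$.

Now add $t(1-t)(C_1\delta^2-C_2\delta^4)$, where $\delta$ is the distance to $Y^0$ for the metric of $\phi^0$. For large $C_1$ the potentials are K\"ahler near $Y^0$. At points of $Y^0$, the last term adds a positive multiple of $C_2t(1-t)|v^\perp|^4$ to $R(v)$. For $v$ tangent to $Y^0$ we have $R(v)>0$ by the Gauss equation. So for large $C_2$ we obtain a path $\phi^t$ of $H$-positive germs along $Y^0$.

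\smallskip
\emph{Step 3: interior critical levels.} Let $c$ be a critical value in the interior of $\mu(Y)$. The fixed points at this level are isolated. Each has linearizing coordinates $(z_1,z_2)$ with coprime weights $(p,-q)$, where $p,q>0$. It gives a puncture of $\Sigma_c$ with local coordinate $z=z_1^qz_2^p$.

On a small punctured disc, the germ $\phi^t$ has a positively curved quotient metric $\tau^t$ at level $c$. On that level set $|z_1|$ and $|z_2|$ are comparable. Hence $\tau^t$ is comparable to $|z|^{2/(p+q)-2}|dz|^2$, uniformly in $t$.

Let $\sigma_c^0$ be the quotient metric of $\phi^0$. Let $\rho$ be a smooth function on $\Sigma_c$ equal to $-\log|z|$ near each puncture. For small $\epsilon>0$, the metric $\sigma'=e^{\epsilon\rho-C}\sigma_c^0$ has positive curvature. For large $C$ we have $\sigma'<\tau^t$ on the boundaries of the discs, while $\sigma'/\tau^t\to\infty$ at the punctures. A regularized minimum of the strictly superharmonic functions $\log\sigma'$ and $\log\tau^t$ therefore defines a positively curved metric $\sigma_c^t$ on $\Sigma_c$ that equals $\tau^t$ near the punctures.

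At both ends of this path, insert geometric means that lead to the quotient metrics of $\phi^0$ and $\phi^1$, keeping the germs fixed. Then reparametrize. Next, multiply $\sigma_c^t$ by the constant that restores its area to that of $\sigma_c^0$. Multiply the germs at level $c$, written as functions in equivariant frames, by the same constant.

The densities of the $\sigma_c^t$ lie in $L^r$ for some $r>1$. Solving Poisson's equation on the compactified curve gives potentials $\psi_c^t$ for $\sigma^t_c$ that differ from $\psi_{\phi^0}(\cdot,c)$ by bounded functions. We normalize them to be the given potentials at $t=0,1$. Near a puncture, $\psi^t_c-\psi_{\phi^t}(\cdot,c)$ is bounded and harmonic, so it extends to a harmonic function $h_t(z)$. Add the pluriharmonic function $h_t(z_1^qz_2^p)$ to the germ $\phi^t$. Its metric is unchanged, and now $\psi_c^t=\psi_{\phi^t}(\cdot,c)$ near the punctures.

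\smallskip
\emph{Step 4: the other levels.} Let $\rho_0$ be a quasi-plurisubharmonic function on $Y$ that is smooth off $Y^0$ and tends to $-\infty$ along $Y^0$. For small $\epsilon$ and large $C$, a regularized maximum of $\phi^t$ and $\phi^0+\epsilon\rho_0+C$ extends the germs to global K\"ahler potentials, again called $\phi^t$. After inserting linear segments at both ends, this path starts at $\phi^0$ and ends at $\phi^1$.

For $y$ near an endpoint of $\mu(Y)$, put $\psi^t=\psi_{\phi^t}$. For $y$ near an interior critical value $c$, put $\psi^t=\psi_{\phi^t}+g_c^t$. Here $g_c^t=\psi_c^t-\psi_{\phi^t}(\cdot,c)$ has compact support in $\Sigma_c$, which is an open subset of $\Sigma_y$. The resulting $\sigma_y^t$ are positively curved metrics when $y$ is close enough to the critical values. This holds near $Y^0$ by Fact \ref{facts}(b), and elsewhere by continuity.

Between consecutive critical values, $\Sigma_y$ is a fixed compact orbifold. Take a cutoff $\chi(y)$ that equals $1$ near the critical values and is supported where $\sigma_y^t$ has been defined. Use the metrics
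\[
(\sigma_y^t)^{\chi}\big((\sigma_y^0)^{1-t}(\sigma_y^1)^t\big)^{1-\chi},
\]
rescaled to the area of $\sigma_y^0$. Solve for their potentials, choosing the additive constants to agree with the previous ones near the critical values and at $t=0,1$. This is the required path of profiles.
\end{proof}

We turn to the theorem. There is nothing to prove if the base or the fiber is a point. A fibration with fiber $\PP^1$ is locally trivial and is covered by Theorem \ref{bundle}. So let $\pi:X\to\PP^1$ be a fibration by rational surfaces. Then $H^2(X,\OO)=0$, and $X$ is projective.

Contract a $K_X$-negative extremal ray over $\PP^1$. There is no monodromy, so $H_2(X_t,\mathbb Q)\to H_2(X,\mathbb Q)$ is injective by the invariant cycle theorem. Hence the ray is extremal on each fiber that contains one of its curves. It is generated there by a $(-1)$-curve, by a ruling of a Hirzebruch surface, or by a line in $\PP^2$. Such a curve deforms to nearby fibers, so every fiber contains a contracted curve, of the same type.

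Apply Mori's classification \cite{Mo} and repeat. We see that $X$ is obtained by successive blow-ups of sections from a fibration $X'\to\PP^1$ of one of two kinds. Either $X'$ is a $\PP^2$-bundle, or $X'=\PP(E)$ for a rank two bundle $E$ on a Hirzebruch surface $S\to\PP^1$.

Let $T=(\CC^*)^2$. We claim that $X$ is the pull-back, by a map $\iota:\PP^1\to Q$, of a $T$-equivariant fibration $\mathcal X\to Q$ of projective manifolds in which the stabilizer of each $q\in Q$ acts effectively on $\mathcal X_q$.

If $X'$ is a $\PP^2$-bundle, it is the projectivization of a sum of line bundles. For $X'$ we then take $Q=\PP^1$ with the trivial action.

In the second case, twist $E$ by a very negative line bundle. Two general sections of $E^*$ then give a map $E\to\OO^2$ that is injective on each fiber $S_t$. This defines a section of the relative Quot scheme $Q\to\PP^1$ of torsion quotients of $\OO_{S_t}^2$ of a fixed length. That scheme is smooth and projective, and its universal kernel is locally free. Let $\mathcal X$ be the projectivization of this kernel. One factor of $T$ acts on the fibers of $S$, and the other scales a summand of $\OO^2$. Stabilizers act effectively because $\mathcal X_q$ is equivariantly birational to $S_t\times\PP^1$.

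Finally, for each blow-up of a section, replace $\mathcal X\to Q$ by Kleiman's family $\mathrm{Bl}_\Delta(\mathcal X\times_Q\mathcal X)\to\mathcal X$, where $\Delta$ is the diagonal \cite{Kl}. The section provides the new map $\iota$. This proves the claim.

By Borel's fixed point theorem, the closure of the $T$-orbit of $\iota(\PP^1)$ in the Chow variety of $Q$ contains an invariant cycle. Its support $C_0$ is the union of a subset of $Q^T$ and finitely many one-dimensional orbits. Every neighborhood of $C_0$ contains a translate of $\iota(\PP^1)$.

Fix a $T$-linearized ample line bundle $\mathcal L$ on $\mathcal X$, and let $T_c\subset T$ be the compact torus. Over $Q^T$ we have a family of polarized toric surfaces. A local section through the open orbits trivializes it, with transition functions in $T\times\CC^*$. Reduce these to the compact torus and use the Delzant potentials on the fibers. Extending and averaging, we get a $T_c$-invariant potential on $\mathcal L$ that is $H$-positive on all fibers over a neighborhood of $Q^T$.

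Let $Tq\subset C_0$ be a one-dimensional orbit and let $K$ be the stabilizer of $q$ in $T_c$. A real one-parameter subgroup $(a_s)$ of $T$ identifies $Tq$ with $(T_c/K)\times\mathbb R$. Pulling back by $a_s$ gives a path of $K$-invariant potentials on $\mathcal X_q$, and these are $H$-positive for large $|s|$. By Lemma \ref{connected}, we can replace a compact part of this path so that all its members are $H$-positive. Spread the new path over $Tq$ by $T_c$.

We now have a continuous family of $H$-positive potentials on the fibers over $C_0$. By a partition of unity, approximate it in the fiberwise $C^4$ norm by a smooth potential on $\mathcal L$. This potential is $H$-positive on the fibers over a neighborhood of $C_0$, hence over a translate of $\iota(\PP^1)$. The family over that translate is isomorphic to $X\to\PP^1$. Lemma \ref{closed} completes the proof. \qed

\section{Proof of Theorem \ref{counter}}

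We begin with the obstruction.

\begin{lemma}\label{obstruction}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $N$ with $H\ge0$. Let $p:X\to\PP^1$ be a nonconstant holomorphic map, with general fiber $X_z$. Let $D_1,\dots,D_k$ be distinct components of fibers over points of $\CC$, each of multiplicity at least two. Then
\[
\sum_i\int_{D_i}\omega^{N-1}\le2\int_{X_z}\omega^{N-1}.
\]
\end{lemma}

\begin{proof}
Regard $p$ as a function over $\CC$. Put $w=\log|dp|^2$, and put $\Psi(z)=\int_{X_z}w\,\omega^{N-1}$ for regular values $z$. Let $e$ be the unit vector in the direction dual to $dp$; it is normal to $X_z$. Bochner's formula for the holomorphic form $dp$ gives $w_{e\overline e}\ge R(e)\ge0$. If $\Delta$ is the complex Laplacian of $X_z$, then
\[
\ddb w\wedge\omega^{N-1}=e^{-w}(w_{e\overline e}+\Delta w)\,\sqrt{-1}\,dp\wedge d\overline p\wedge\omega^{N-1}.
\]
Since $\omega$ is closed, integrating over the fiber and then by parts gives
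\[
\Psi_{z\overline z}=\int_{X_z}e^{-w}\big(w_{e\overline e}+|\partial(w|_{X_z})|^2\big)\,\omega^{N-1}\ge0 .
\]
The function $\Psi$ is locally bounded above, so it extends to a subharmonic function on $\CC$. Near $z=\infty$ we have $w\le2\log|z|^2+C$. Hence the measure $\frac1{2\pi}\ddb\Psi$ has total mass at most $2\int_{X_z}\omega^{N-1}$.

Let $s$ be the canonical section of $\OO(\sum D_i)$, and give this bundle a smooth metric. As $dp$ vanishes along each $D_i$, we locally have $\Psi\le\Psi_1+C$, where $\Psi_1(z)=\int_{X_z}\log\|s\|^2\omega^{N-1}$. By the Poincar\'e--Lelong formula, $\frac1{2\pi}\ddb\Psi_1$ is the sum of the point masses $\int_{D_i}\omega^{N-1}$ at $p(D_i)$ and the push-forward of a smooth form. The latter has no atoms. Comparing the averages of $\Psi$ and $\Psi_1$ over small circles, we see that $\frac1{2\pi}\ddb\Psi$ has at least these point masses.
\end{proof}

Let $n=\dim M$, and put
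\[
\ell=4n+3,\qquad k=2(n+2)\ell .
\]
Choose a very ample line bundle $A$ on $M$ and sections $\tau_1,\dots,\tau_k$ of $A$, at most $n$ of which vanish at any one point. Choose distinct points $p_1,\dots,p_k\in\CC^*$.

We first take $d=3$. The manifold $X$ will be a modification of $\PP^1_z\times\PP^1_u\times\PP(\OO\oplus A)$ over $z=p_1,\dots,p_k,\infty$. It will have a double component over each $p_i$, and the zeros of $\tau_i$ will force that component to be large in every K\"ahler class. A single fiber over $M$ is subject to at most $n$ of these constraints, while $X$ is subject to all $k$. We write $x=\xi_1/\xi_0$ for the fiber coordinate of $\PP(\OO\oplus A)$.

\smallskip
\emph{The model at $z=\infty$.} On the torus with coordinates $(u,x,z)$, consider the toric variety of the polyhedron
\[
0\le m_1\le2\ell-1,\qquad0\le m_2\le2,\qquad m_3\le\min\big(0,\ m_1+\ell m_2-2\ell+\tfrac12\big).
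\]
The inner normals are $\pm e_1$, $\pm e_2$, $r_1=(0,0,-1)$ and $r_2=(1,\ell,-1)$. The edge between the last two facets runs from the side $m_1=0$ to the side $m_1=2\ell-1$ and stays in $0<m_2<2$. So the fan contains the smooth cones $\langle r_1,e_1\rangle$ and $\langle r_2,-e_1\rangle$.

Let $V$ be a projective toric resolution that retains all smooth cones \cite[Theorem 11.1.9]{CLS}. Then $V$ is projective over $\PP^1_z\setminus\{0\}$, and over $\CC^*$ it is the product with $\PP^1_u\times\PP^1_x$. It has a relatively ample $\mathbb Q$-divisor of the form
\begin{equation}\label{ample}
(2\ell-1)\overline{\{u=\infty\}}+2\,\overline{\{x=\infty\}}+(\text{components of fibers of }z).
\end{equation}

Suppose a class in $H^2(V,\mathbb R)$ is positive on the curves over $z=\infty$ and has degrees $a$ and $b$ on $\PP^1_u$ and $\PP^1_x$. It is represented by an invariant divisor whose coefficients are the values, on the ray generators, of a convex function $\varphi$ that is linear on each cone \cite[Chapters 6 and 7]{CLS}. Since $r_1+e_1=r_2-\ell e_2$ and $r_2-e_1=r_1+\ell e_2$, we get
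\[
\varphi(r_1)+\varphi(e_1)\le\varphi(r_2)+\ell\varphi(-e_2),\qquad
\varphi(r_2)+\varphi(-e_1)\le\varphi(r_1)+\ell\varphi(e_2).
\]
Here $a=\varphi(e_1)+\varphi(-e_1)$ and $b=\varphi(e_2)+\varphi(-e_2)$. Adding the two inequalities gives
\begin{equation}\label{ab}
a\le\ell b .
\end{equation}

\smallskip
\emph{The model over $z\in\CC$.} Blow up $\CC_z\times\PP^1_u$ at the points $(p_i,0)$, and then at the nodes of the resulting fibers. Call this surface $B$. Its fiber over $p_i$ is a chain $\Gamma_i'+2\Gamma_i+\Gamma_i''$ with self-intersections $-2,-1,-2$, where $\Gamma_i'$ is the strict transform of the original fiber.

On $B\times M$, let $E\subset\OO\oplus A$ be the sheaf of sections $(\xi_0,\xi_1)$ such that, for all $i$,
\[
\xi_1=0\ \text{ on }\Gamma_i'\times M,\qquad \xi_1=\tau_i\xi_0\ \text{ on }\Gamma_i''\times M .
\]
These divisors are smooth and disjoint, so $E$ is locally free. There is an exact sequence
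\begin{equation}\label{ext}
0\to A\Big(-\sum_i(\Gamma_i'+\Gamma_i'')\Big)\to E\xrightarrow{\ \xi_0\ }\OO\to0 .
\end{equation}

Scaling $x$ is a $\CC^*$-action on $V$, so $A$ has an associated bundle over $M$ with fiber $V$. Remove from it the part over $p_1,\dots,p_k$, and glue the rest to $\PP(E)$ over $\CC^*\setminus\{p_1,\dots,p_k\}$. The result is a compact manifold $X$ of dimension $n+3$, with a fibration $X\to M$ and a map $p:X\to\PP^1_z$.

To see that $X$ is projective, we extend \eqref{ample} to a divisor that is relatively ample over $\PP^1_z\times M$. For a fiber component $C\subset B$, let $m_C$ be its multiplicity. Let $d_C$ be the largest degree of a summand of $E|_{C\times\{m\}}$, as $m$ ranges over $M$. For a $\mathbb Q$-divisor $\beta$ on $B$, the class $\OO_{\PP(E)}(2)+\beta$ is relatively ample if $\beta\cdot C>2d_C$ for all $C$. By adding fiber components to $(2\ell-1)\{u=\infty\}$, we can prescribe the numbers $\beta\cdot C$ on each singular fiber, subject only to $\sum m_C\,\beta\cdot C=2\ell-1$. So it is enough that each singular fiber satisfy
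\begin{equation}\label{criterion}
\sum_C m_Cd_C\le\ell-1=4n+2 .
\end{equation}
The subbundle in \eqref{ext} has degrees $2,-2,2$ on $\Gamma_i',\Gamma_i,\Gamma_i''$. The sum is therefore at most $4$, and $X$ is projective.

\smallskip
\emph{Every fiber belongs to $\HH$.} Fix $m\in M$, and let $J=\{i:\tau_i(m)=0\}$, so that $|J|\le n$. We degenerate the fiber over $m$ in two steps. Each is a smooth proper family over $\CC_\epsilon$ whose members over $\epsilon\ne0$ are isomorphic.

First replace $\tau_i(m)$ by $\tau_i(m)/\epsilon$. For $\epsilon\ne0$ this only rescales $x$. At $\epsilon=0$ the condition on $\Gamma_i''$ becomes $\xi_0=0$ for $i\notin J$. The limit is thus obtained by gluing $V$ to
\[
\PP\big(\OO\oplus\OO(-\Lambda)\big)\to B,\qquad \Lambda=\sum_{i=1}^k(\Gamma_i'-\Gamma_i'')+2\sum_{i\in J}\Gamma_i'' .
\]

Next we let the points $p_i$ collide. In $\CC_\epsilon\times\CC_z\times\PP^1_u$, blow up successively, for $i=1,\dots,k$, the curve $z=\epsilon p_i$ on the strict transform of $\{u=0\}$. Put $u_i=u/\prod_{j\le i}(z-\epsilon p_j)$. The resulting threefold has charts $(\epsilon,u_{i-1},u_i^{-1})$, in which $z-\epsilon p_i=u_{i-1}u_i^{-1}$. Blow up the $k$ curves $u_{i-1}=u_i^{-1}=0$, which are disjoint sections over $\CC_\epsilon$.

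We get a smooth family of surfaces $B_\epsilon$ with $B_1=B$. On its total space, the divisor of $z-\epsilon p_i$ is $\Gamma_i'+2\Gamma_i+\Gamma_i''$, with $\Gamma_i'$ and $\Gamma_i''$ disjoint. Thus $\Lambda$ extends to the family. Glue $\PP(\OO\oplus\OO(-\Lambda))$ to $V\times\CC_\epsilon$ as before. Scaling $z$ identifies the fibers over $\epsilon\ne0$. The central fiber is a smooth compact toric threefold, because all centers in $B_0$ are torus-fixed and $\Lambda|_{B_0}$ is invariant.

We check that this threefold is projective. The fiber of $B_0$ over $z=0$ is a chain
\[
G_0+2\Gamma_1+G_1+\dots+2\Gamma_k+G_k .
\]
The divisors $\Gamma_i'$ and $\Gamma_i''$ restrict to the parts of the chain to the left and to the right of $\Gamma_i$. So $\Gamma_i'$ has degree $-2$ on $G_{i-1}$, and $\Gamma_i''$ has degree $-2$ on $G_i$. Both have degree $1$ on $\Gamma_i$, and all their other degrees vanish. Hence $\sum(\Gamma_i'-\Gamma_i'')$ has degree $-2$ on $G_0$, degree $2$ on $G_k$, and degree $0$ elsewhere. With $d_C=\max(0,-\Lambda\cdot C)$ we obtain
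\[
\sum_C m_Cd_C\le2+4|J|\le4n+2 ,
\]
which is \eqref{criterion}. The toric threefold is therefore projective, and it lies in $\HH$ by Fact \ref{facts}(c). Two applications of Fact \ref{facts}(a) show that the fiber of $X$ over $m$ lies in $\HH$.

\smallskip
\emph{The total space has no K\"ahler metric with $H\ge0$.} Let $\alpha$ be any K\"ahler class on $X$, with degrees $a$ and $b$ on $\PP^1_u$ and $\PP^1_x$. Each fiber over $M$ contains the part of $V$ over a disc around $z=\infty$, and the inclusion of that part into $V$ is a homotopy equivalence. So \eqref{ab} holds.

Let $P$ be a fiber of the submersion $\PP(E)\to B$, and put $\nu=\alpha^{n+1}\cdot P>0$. A general fiber of $p$ is $X_z=\PP^1_u\times\PP(\OO\oplus A)$. Therefore
\begin{equation}\label{whole}
\alpha^{n+2}\cdot X_z=(n+2)a\nu\le(n+2)\ell b\nu .
\end{equation}

The divisor $D_i=\PP(E|_{\Gamma_i\times M})$ has multiplicity two in $p^{-1}(p_i)$. On $D_i$, let $h$ be the pull-back of the class of a point of $\Gamma_i$. Let $\zeta$ be the class of $\OO(1)$; it is represented by the section $\{\xi_0=0\}$. Write
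\[
\alpha|_{D_i}=b\zeta+ch+\kappa,\qquad c\in\mathbb R,\quad\kappa\in H^{1,1}(M,\mathbb R).
\]
We make three observations.
\begin{itemize}
\item Over a zero $m$ of $\tau_i$, the vector $(1,0)$ spans a subbundle of $E|_{\Gamma_i\times\{m\}}$. The corresponding curve misses $\{\xi_0=0\}$, so its $\alpha$-degree is $c$. Hence $c>0$.
\item By \eqref{ext}, $\zeta$ restricts to $2h-A$ on $\{\xi_0=0\}\cong\Gamma_i\times M$. Hence $\kappa-bA$ is a K\"ahler class on $M$.
\item The map $\xi_1:E\to A(-\Gamma_i')$ is nonzero on $\Gamma_i\times M$. Hence $\zeta+A-h$ is effective.
\end{itemize}
Since
\[
\alpha|_{D_i}=b(\zeta+A-h)+(b+c)h+(\kappa-bA),
\]
intersecting with $\alpha^{n+1}$ gives $\alpha^{n+2}\cdot D_i\ge(b+c)\nu>b\nu$. With \eqref{whole} this yields
\[
\sum_{i=1}^k\alpha^{n+2}\cdot D_i>2(n+2)\ell b\nu\ge2\,\alpha^{n+2}\cdot X_z .
\]
By Lemma \ref{obstruction}, $\alpha$ contains no K\"ahler metric with $H\ge0$.

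For $d>3$, take $X\times\PP^{d-3}\to M$. Its fibers are products of members of $\HH$, so they lie in $\HH$. Any K\"ahler class on it is a sum of K\"ahler classes from the two factors. Both sides of the last inequality are then multiplied by the same positive number, and Lemma \ref{obstruction} applies again. Theorem \ref{counter} follows. \qed

\begin{thebibliography}{AHZ}

\bibitem[AHZ]{AHZ} A. Alvarez, G. Heier and F. Zheng, \emph{On projectivized vector bundles and positive holomorphic sectional curvature}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1606.08347.

\bibitem[Bl]{Bl} A. Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. 73 (1956).

\bibitem[CH]{CH} A. Chaturvedi and G. Heier, \emph{Hermitian metrics of positive holomorphic sectional curvature on fibrations}, Math. Z. 295 (2020); arXiv:1707.03425.

\bibitem[Co]{Co} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995); erratum, ibid. 23 (2014).

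\bibitem[CLS]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem[HW]{HW} G. Heier and B. Wong, \emph{On projective K\"ahler manifolds of partially positive curvature and rational connectedness}, Doc. Math. 25 (2020).

\bibitem[Hi]{Hi} N. Hitchin, \emph{On the curvature of rational surfaces}, Proc. Sympos. Pure Math. 27, Part 2, Amer. Math. Soc., 1975.

\bibitem[Kl]{Kl} S. Kleiman, \emph{Multiple-point formulas I: Iteration}, Acta Math. 147 (1981).

\bibitem[Ko]{Ko} S. Kobayashi, \emph{Submersions of CR submanifolds}, Tohoku Math. J. 39 (1987).

\bibitem[KS]{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures III}, Ann. of Math. 71 (1960).

\bibitem[Le]{Le} C. LeBrun, \emph{Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$}, J. Differential Geom. 34 (1991).

\bibitem[Ma]{Ma} G. Magn\'usson, \emph{Degenerate Hermitian geometry and curvatures of holomorphic fibrations}, arXiv:2210.01885.

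\bibitem[Mo]{Mo} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982).

\bibitem[SW]{SW} Z. Sha and J. Wang, \emph{Uniruledness and the sign of total scalar curvature}, arXiv:2609.26640.

\bibitem[Ts]{Ts} Y. Tsukamoto, \emph{On K\"ahlerian manifolds with positive holomorphic sectional curvature}, Proc. Japan Acad. 33 (1957).

\bibitem[Ya]{Ya} X. Yang, \emph{RC-positivity, rational connectedness and Yau's conjecture}, Camb. J. Math. 6 (2018).

\bibitem[Zh]{Zh} S. Zhang, \emph{Positive holomorphic sectional curvature on rational surfaces}, arXiv:2606.23333.

\end{thebibliography}

\end{document}
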